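\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Gex}{\mathcal{G}_{\mathrm{ex}}}

\begin{document}

\title{Towards a Computer-Free Proof of the\\ Four-Color Ramsey Multiplicity of Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kiem, Pokutta, and Spiegel used a large flag algebra certificate to show that the four-color Ramsey multiplicity of triangles is $1/256$, and they described the extremal and near-extremal colorings. We give a partial simplification. We prove the lower bound $1/289$ by hand. We also show by a short argument that their full theorem is equivalent to one statement: in a near-optimal coloring, few sets of four vertices span exactly five edges of the same color. We do not prove this statement, so the sharp result still depends on the certificate.
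\end{abstract}

\section{Introduction}

Goodman~\cite{Goodman59} proved in 1959 that, however the edges of a large complete graph are colored with two colors, at least about a quarter of the triangles are monochromatic. He later asked what happens with more colors~\cite{Goodman85}. For three colors, Giraud~\cite{Giraud} obtained the lower bound $4/115$, and Cummings et al.~\cite{CKPSTY} found the true value $1/25$ using Razborov's flag algebras~\cite{Razborov}. Kiem, Pokutta, and Spiegel~\cite{KPS} then settled the four-color case. The value is $1/256$, and the optimal colorings come from the triangle-free three-colorings of $K_{16}$.

Their proof has two parts. A very large semidefinite certificate gives the lower bound and shows that four families of small colorings are rare in any near-optimal coloring. A long stability argument then turns this into a structural description. Our aim was to replace both parts with arguments that can be checked by hand, and we achieve this only in part. Call a set of four vertices a \emph{diamond} if exactly five of its six edges have the same color.

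\begin{theorem}\label{thm:informal}
In every four-coloring of the edges of $K_n$, the proportion of monochromatic triangles is at least $1/289-o(1)$. The sharp bound $1/256$, together with stability and the description of all large extremal colorings, holds if and only if asymptotically optimal colorings contain $o(n^4)$ diamonds.
\end{theorem}

The proof of Theorem~\ref{thm:informal} uses no computer and no result from~\cite{KPS} or~\cite{CKPSTY}. It is \emph{not} an independent proof of the theorem of~\cite{KPS}, because the only proof we know that diamonds are rare is the certificate given there. It does replace the second part of their proof by about two pages, and it needs only one of their four families. Unlike their stability argument, ours does not extend beyond four colors.

\paragraph{Outline} Section~\ref{sec:problem} fixes notation and states the results precisely. Section~\ref{sec:bound} develops the counting argument behind the lower bound, and Section~\ref{sec:stability} contains the structural arguments. These are assembled in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} explains what is missing from a complete proof by hand.

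\section{The Ramsey Multiplicity Problem}\label{sec:problem}

A \emph{$c$-coloring} $G$ of order $n$ assigns a color from $[c]=\{1,\dots,c\}$ to each edge of $K_n$. We write $T(G)$ for its number of monochromatic triangles and $p(G)=T(G)/\binom n3$ for their density. Let $m_c(3;n)$ be the minimum of $p(G)$ over all $c$-colorings of order $n$. By averaging, it is non-decreasing in $n$, and by Ramsey's theorem its limit $m_c(3)$ is positive.

A \emph{looped coloring} is a symmetric map $C\colon V\times V\to[c]$ on a finite set $V$. A \emph{blow-up} of $C$ has a part $V_a$ for each $a\in V$, and its edges between $V_a$ and $V_b$ have color $C(a,b)$, also when $a=b$. It is \emph{balanced} if the sizes of the parts differ by at most one. Given non-negative vertex weights $w$, the weight of an ordered tuple of vertices is the product of the weights of its entries, with repetitions allowed. Let $\tau(C,w)$ be the total weight of the triples $(x,y,z)$ with $C(x,y)=C(x,z)=C(y,z)$. Then
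\begin{equation}\label{eq:inf}
 m_c(3)=\inf\{\tau(C,w)\mid C \text{ a looped $c$-coloring},\ w \text{ a probability vector}\}.
\end{equation}
Indeed, large blow-ups give one inequality, and adding arbitrary loops to a large optimal coloring gives the other.

\subsection{The extremal colorings}

A \emph{Ramsey coloring} is a three-coloring of $K_{16}$ without monochromatic triangles. Greenwood and Gleason~\cite{GG} constructed one, and Kalbfleisch and Stanton~\cite{KS} showed that there are exactly two up to isomorphism. We regard a Ramsey coloring as a looped coloring by giving all loops the fourth color. A \emph{Ramsey blow-up} is a balanced blow-up of such a looped coloring, with the four colors permuted arbitrarily. This construction, see Fox~\cite{Fox}, gives
\begin{equation}\label{eq:upper}
 m_4(3)\le 1/256 .
\end{equation}
Let $\Gex$ consist of all colorings obtained from a Ramsey blow-up by recoloring some edges with the loop color without creating a new monochromatic triangle. The theorem under discussion is the following.

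\begin{theorem}[Kiem, Pokutta, and Spiegel~\cite{KPS}]\label{thm:KPS}
We have $m_4(3)=1/256$. Moreover, there is an $n_0$ such that for every $\varepsilon>0$ some $\delta>0$ has the following property. Every four-coloring $G$ of order $n\ge n_0$ with $p(G)\le m_4(3;n)+\delta$ differs from a member of $\Gex$ in at most $\varepsilon\binom n2$ edges. In particular, all optimal colorings of order at least $n_0$ belong to $\Gex$.
\end{theorem}

\subsection{Statement of the results}

Our first result is an unconditional bound. Its three-color part lies between Giraud's bound $1/28.75$ and the true value $1/25$.

\begin{theorem}\label{thm:bound}
We have $m_3(3)\ge 1/25.8$ and $m_4(3)\ge 1/289$.
\end{theorem}

A sequence of four-colorings is \emph{minimizing} if the orders tend to infinity and $p(G)$ tends to $m_4(3)$. When working with a sequence, we write $G$ for a member and $n$ for its order, and asymptotic notation refers to the sequence. Consider the following statement.
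\begin{equation}\tag{D}\label{eq:D}
 \text{The colorings in every minimizing sequence contain $o(n^4)$ diamonds.}
\end{equation}

\begin{theorem}\label{thm:equiv}
Theorem~\ref{thm:KPS} is equivalent to \eqref{eq:D}. The equality $m_4(3)=1/256$ already follows if a single minimizing sequence has $o(n^4)$ diamonds.
\end{theorem}

Diamonds form the family called $\mathcal H(2,1,0)$ in~\cite{CKPSTY,KPS}. The certificate in~\cite[Section~6]{KPS} shows that their density vanishes along every minimizing sequence, which is \eqref{eq:D}. With this one imported fact, Theorem~\ref{thm:equiv} recovers Theorem~\ref{thm:KPS} at full strength.

\section{A lower bound from four-vertex counting}\label{sec:bound}

We use induction on the number of colors, passing to the neighborhoods of a vertex as in the usual proof of Ramsey's theorem. Conlon~\cite{Conlon} used such an induction for the multiplicity of large cliques. The difficulty is that the neighborhood in color $i$ may itself contain edges of color $i$. The first lemma below turns these edges into a gain, and the second measures the gain.

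\subsection{A Goodman-type inequality}

Fix a looped coloring $C$ with weights $w$. For a vertex $v$ and a color $i$, let $N_i(v)=\{x\mid C(v,x)=i\}$, and define three quantities:
\begin{itemize}\setlength\itemsep{0em}
 \item $d_i(v)$ is the weight of $N_i(v)$;
 \item $e_i(v)$ is the weight of the ordered pairs of color $i$ in $N_i(v)$;
 \item $h_i(v)$ is the weight of the ordered triples in $N_i(v)$ that avoid color $i$ and are not monochromatic.
\end{itemize}

\begin{lemma}\label{lem:goodman}
If $w$ is a probability vector, then
\[
 \tau(C,w)\ \ge\ \sum_v w_v\sum_{i\in[c]}\big(d_i(v)^3-h_i(v)\big).
\]
\end{lemma}

\begin{proof}
Call a vertex of an edge-colored $K_4$ \emph{special} if its three edges have a common color $i$ and the opposite triangle is monochromatic or has an edge of color $i$. There are at least as many monochromatic triangles as special vertices. Indeed, one special vertex gives a monochromatic triangle. Two special vertices give five edges of the same color, and hence two monochromatic triangles. With three or more, the whole $K_4$ is monochromatic.

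Apply this to the $K_4$ colored by four independent samples from $w$. The expected number of monochromatic triangles is four times the left-hand side, and the expected number of special vertices is four times the right-hand side.
\end{proof}

For two colors every $h_i(v)$ vanishes. Since $d^3+(1-d)^3\ge1/4$, we recover Goodman's bound $m_2(3)\ge1/4$.

\subsection{Colorings with a forbidden color}

The next lemma is a colored analogue of the Kruskal--Katona bound for triangles. Its proof shifts weights in the manner of Motzkin and Straus~\cite{MS} and Bollob\'as~\cite{Bollobas}. Call a pair $(k,\sigma)$ \emph{admissible} if it equals $(2,4)$, or if $k=3$, $\sigma\ge4$, and $m_3(3)\ge1/\sigma$. In both cases $m_k(3)\ge1/\sigma$.

\begin{lemma}\label{lem:KK}
Let $(k,\sigma)$ be admissible, and consider a weighted looped coloring with colors $[k]\cup\{*\}$. Let $f$ be the weight of the ordered pairs not colored $*$. Let $h$ be the weight of the ordered triples that avoid $*$ and are not monochromatic. Then
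\[
 h\le(1-1/\sigma)\,f^{3/2}.
\]
\end{lemma}

\begin{proof}
Split each vertex into many copies of equal weight, joined to each other in the color of the original loop, and color the new loops $*$. This changes $f$ and $h$ arbitrarily little, so we may assume that all loops have color $*$.

Suppose that two distinct vertices $y,z$ of positive weight are joined in color $*$. Then $f$ and $h$ are affine functions of $(w_y,w_z)$ with non-negative coefficients. If the coefficient of one of these variables in $f$ is zero, then so is its coefficient in $h$, and we delete that vertex. Otherwise the non-negative pairs $(w_y,w_z)$ that preserve $f$ form a segment, and we move to an endpoint without decreasing $h$. Either way one vertex disappears. We may therefore assume that $*$ occurs only on the loops and, by homogeneity, that the total weight is one.

Write $s^2=\sum_x w_x^2$ with $s\ge0$, and $q=\sum_x w_x^3\le s^3$. Let $M$ be the weight of the monochromatic triples of distinct vertices. Then
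\[
 f=1-s^2\qquad\text{and}\qquad h=1-3s^2+2q-M .
\]

\emph{Case 1: $s\le0.55$.} Take a large blow-up with the given proportions, and recolor each edge inside a part independently and uniformly from $[k]$. The expected density of monochromatic triangles shows that
\[
 1/\sigma\le M+3(s^2-q)/k+q/k^2 .
\]
For $k=2$ this gives $h\le\frac34(1-2s^2+s^3)$, and for $k=3$ it gives $h\le1-1/\sigma-2s^2+\frac{10}9s^3$. In both cases
\[
 \frac{h}{1-1/\sigma}\ \le\ 1-2s^2+\tfrac{10}9s^3\ \le\ 1-\tfrac32s^2+\tfrac38s^4\ \le\ (1-s^2)^{3/2}.
\]
The middle inequality holds because $\frac12-\frac{10}9s+\frac38s^2$ is decreasing on $[0,1]$ and positive at $0.55$. The last one holds because the remaining terms of the binomial series are positive.

\emph{Case 2: $s>0.55$.} We use only $M\ge0$, which gives $h\le(1-s)^2(1+2s)$. Hence
\[
 h^2\le\frac{(1-s)(1+2s)^2}{(1+s)^3}\,f^3 .
\]
The fraction is decreasing on $[1/2,1]$ and is less than $9/16$ at $0.55$. So $h\le\frac34f^{3/2}$, which suffices as $\sigma\ge4$.
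\end{proof}

\subsection{The recursion}

Define $\varphi(d)=d$ for $0\le d\le1$ and $\varphi(d)=\frac32d-\frac1{2d}$ for $d\ge1$. This function is continuous and increasing.

\begin{proposition}\label{prop:recursion}
Let $(k,\sigma)$ be admissible and let $C$ be a looped $(k+1)$-coloring. Let $\nu^{-2}$, with $\nu>0$, be the minimum of $\tau(C,w)$ over all probability vectors $w$. Then there is a $d\ge0$ such that, for every $b>0$,
\begin{equation}\label{eq:recursion}
 (3b^2-\sigma)\,\nu\ \le\ 2kb^3+3b^2d-d^3-(\sigma-1)\varphi(d).
\end{equation}
\end{proposition}

\begin{proof}
Let $w$ attain the minimum. We have $\partial\tau/\partial w_v=3\sum_ie_i(v)$, and these derivatives are equal on the support of $w$. Their $w$-average is $3\tau(C,w)$, so $\sum_ie_i(v)=\nu^{-2}$ for all $v$ in the support. By Lemma~\ref{lem:goodman}, one such $v$ satisfies $\sum_i(d_i(v)^3-h_i(v))\le\nu^{-2}$.

Fix this vertex, drop it from the notation, and multiply all weights by $\nu$. Now $\sum_id_i=\nu$ and $\sum_ie_i=1$. Applying Lemma~\ref{lem:KK} to each $N_i(v)$, with $i$ in the role of $*$, we get
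\begin{equation}\label{eq:vertex}
 \nu\ \ge\ \sum_i\Big(d_i^3-(1-1/\sigma)(d_i^2-e_i)^{3/2}\Big).
\end{equation}
For $0\le x\le1$ we have $(1-x)^{3/2}\le(1-x)(1-x/2)$. Since $e_i\le\min(1,d_i^2)$, it follows for $d_i>0$ that
\[
 d_i^3-(d_i^2-e_i)^{3/2}\ \ge\ \tfrac32d_ie_i-\frac{e_i^2}{2d_i}\ \ge\ e_i\,\varphi(d_i).
\]
For $d_i=0$ the first and last expressions both vanish. With $d=\min_id_i$, inequality \eqref{eq:vertex} therefore yields
\[
 \sigma\nu\ \ge\ \sum_id_i^3+(\sigma-1)\varphi(d).
\]
Keeping one term $d^3$ and using $d_i^3\ge3b^2d_i-2b^3$ for the other $k$ colors gives \eqref{eq:recursion}.
\end{proof}

\section{Stability results from the absence of diamonds}\label{sec:stability}

The plan follows Cummings et al.~\cite{CKPSTY}: we study maximal monochromatic cliques, obtain an approximate structure, and then remove the remaining errors. Two observations shorten it. First, in a near-optimal coloring almost all vertices lie in about equally many monochromatic triangles, which forces the large cliques to have equal sizes. Second, the Greenwood--Gleason recursion is tight in our range and remains valid when the cliques have different colors. This makes the other three forbidden families of~\cite{KPS} unnecessary.

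\subsection{Properties of Ramsey colorings}

Let $r_1=1$ and $r_c=1+(c-1)r_{c-1}$, so that $(r_1,r_2,r_3,r_4)=(1,2,5,16)$.

\begin{lemma}\label{lem:labels}
Consider a $c$-coloring of order $r$ without monochromatic triangles, in which each vertex $v$ has a label $\ell(v)\in[c]$ that is not the color of any edge at $v$. Then $r\le r_c$. If $r=r_c$ and $c\ge2$, then all labels agree, and every vertex has exactly $r_{c-1}$ edges of each other color.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being clear. For $j\ne\ell(v)$, the neighborhood of $v$ in color $j$ contains no edge of color $j$ and no vertex with label $j$. It thus has at most $r_{c-1}$ vertices, and $r\le r_c$ follows.

If $r=r_c$, then each of these neighborhoods has exactly $r_{c-1}$ vertices, all with the same label. For $c=2$ there is a single edge, and both labels differ from its color, so they agree. For $c\ge3$, count the vertices with a given label modulo $r_{c-1}\ge2$. The count is $1$ for the label $\ell(v)$ and $0$ for every other label. As $v$ was arbitrary, only one label occurs.
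\end{proof}

For the rest of this subsection, $C$ is a Ramsey coloring on $[16]$ with loop color $4$. By Lemma~\ref{lem:labels}, with all labels equal to $4$, every vertex of a Ramsey coloring has five edges of each of the colors $1,2,3$. Consequently:
\begin{equation}\label{eq:rigid}
 \text{Two Ramsey colorings on $[16]$ that agree on all edges avoiding some vertex $a$ are equal.}
\end{equation}
Indeed, the color of $ab$ is determined by the other edges at $b$.

Given $g\colon[16]\to[3]$, call a pair of distinct vertices $a,b$ a \emph{conflict} if $g(a)=g(b)=C(a,b)$. Statements similar to the next lemma appear in~\cite[Section~5]{KPS}.

\begin{lemma}\label{lem:conflict}
The coloring $C$ has the following properties.
\begin{itemize}\setlength\itemsep{0em}
 \item[(i)] If $a\ne b$ and $j\in[3]\setminus\{C(a,b)\}$, then some vertex is joined to both $a$ and $b$ in color $j$.
 \item[(ii)] Every $g$ has a conflict. If all its conflicts contain $a$, then $g(b)=C(a,b)$ for all $b\ne a$, and there are five conflicts.
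\end{itemize}
\end{lemma}

\begin{proof}
If (i) failed, recoloring $ab$ with $j$ would give a second Ramsey coloring, contrary to \eqref{eq:rigid}.

A map $g$ without conflicts would extend $C$ to a triangle-free three-coloring of $K_{17}$, contrary to Lemma~\ref{lem:labels}. If all conflicts contain $a$, then giving each edge $ab$ the color $g(b)$ produces a Ramsey coloring, which equals $C$ by \eqref{eq:rigid}. The conflicts are then the five edges at $a$ of color $g(a)$.
\end{proof}

The next lemma describes the cheapest way to attach a vertex to a Ramsey blow-up. The number $x_{a,j}$ stands for the fraction of the part $V_a$ joined to that vertex in color $j$.

\begin{lemma}\label{lem:attach}
Let $x_{a,j}\ge0$ for $a\in[16]$ and $j\in[4]$, with $\sum_jx_{a,j}=1$ for each $a$. Then
\[
 Q(x):=\sum_{a,b\in[16]}x_{a,C(a,b)}\,x_{b,C(a,b)}\ \ge\ 1 .
\]
If equality holds, then there is an $a$ such that $x_{b,C(a,b)}=1$ for all $b\in[16]$.
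\end{lemma}

\begin{proof}
Put $y_a=x_{a,4}$. Choose the values $g(a)\in[3]$ independently, taking $g(a)=j$ with probability $x_{a,j}/(1-y_a)$, or $g(a)=1$ if $y_a=1$. Then $Q(x)$ is the expectation of
\[
 Q_g=\sum_ay_a^2+2\sum_{\text{conflicts }\{a,b\}}(1-y_a)(1-y_b).
\]
There is always a conflict $\{a,b\}$, and it gives
\[
 Q_g\ \ge\ y_a^2+y_b^2+2(1-y_a)(1-y_b)\ =\ 1+(1-y_a-y_b)^2\ \ge\ 1 .
\]

Now suppose that $Q(x)=1$. For every $g$ of positive probability and each of its conflicts $\{a,b\}$, we have $y_a+y_b=1$, and $y$ vanishes outside $\{a,b\}$. If $y$ had two non-zero entries, then $g$ would have exactly one conflict, which Lemma~\ref{lem:conflict}(ii) excludes. So $y$ is the indicator vector of a single vertex $a$, and all conflicts contain $a$. By the same lemma, $g(b)=C(a,b)$ with probability one for all $b\ne a$.
\end{proof}

\subsection{Finding the sixteen cliques}

Write $m=m_4(3)$, and let $t(v)$ be the number of monochromatic triangles containing $v$. We start with a standard symmetrization argument in the spirit of Zykov~\cite{Zykov}.

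\begin{lemma}\label{lem:regular}
In a minimizing sequence, all but $o(n)$ vertices satisfy $t(v)=(m+o(1))\binom n2$.
\end{lemma}

\begin{proof}
The average of $t(v)$ is $(m+o(1))\binom n2$, so it suffices to show that $\min_vt(v)\ge(m-o(1))\binom n2$. Suppose that, along a subsequence, some vertex $v$ has $t(v)\le(m-\eta)\binom n2$ for a fixed $\eta\in(0,1)$. Put $\alpha=\eta/4$ and add $\lfloor\alpha n\rfloor$ copies of $v$, coloring the edges among $v$ and its copies arbitrarily. Counting the monochromatic triangles of the new coloring gives
\[
 (m-o(1))(1+\alpha)^3\,\frac{n^3}6\ \le\ (m+o(1))\frac{n^3}6+\alpha(m-\eta)\frac{n^3}2+\alpha^2n^3 .
\]
Hence $\alpha\eta/2\le\alpha^2+o(1)$, a contradiction.
\end{proof}

We also use the induced removal lemma of Alon, Fischer, Krivelevich, and Szegedy~\cite{AFKS}, in the edge-colored form stated in~\cite[Theorem~1.1]{FTZ}.

\begin{lemma}[Induced removal]\label{lem:removal}
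Let $\mathcal H$ be a finite family of $c$-colorings. For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If every member of $\mathcal H$ has density at most $\delta$ in a $c$-coloring of order $n$, then recoloring at most $\varepsilon n^2$ edges yields a $c$-coloring with no copy of any member of $\mathcal H$.
\end{lemma}

\begin{proposition}\label{prop:approx}
Suppose that the colorings in some minimizing sequence contain $o(n^4)$ diamonds. Then $m=1/256$, and each coloring in this sequence differs from a Ramsey blow-up in $o(n^2)$ edges.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:removal}, we can recolor $o(n^2)$ edges so that $G$ has no diamonds. The sequence remains minimizing.

\medskip\noindent\emph{Step 1: $G$ is almost covered by cliques of equal size.}
In this proof, a \emph{clique} is a maximal monochromatic complete subgraph with at least two vertices. Let $K$ be a clique of color $i$.
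\begin{equation}\label{eq:one}
 \text{A vertex outside $K$ has at most one edge of color $i$ into $K$.}
\end{equation}
Indeed, by maximality such a vertex has an edge of another color into $K$, and this edge together with two edges of color $i$ would give a diamond. It follows that every edge lies in exactly one clique, and that this clique contains all monochromatic triangles through the edge. In particular, two cliques share at most one vertex.

Call a clique \emph{large} if it has at least $n^{4/5}$ vertices. Cliques are edge-disjoint, so $O(n^{2/5})$ of them are large, and only $O(n^{4/5})$ vertices lie in more than one large clique. Each vertex lies in at most $n^{9/5}$ monochromatic triangles that are not contained in a large clique. By Lemma~\ref{lem:regular}, all but $o(n)$ vertices therefore lie in exactly one large clique, and this clique has size $(\sqrt m+o(1))n$.

Let $V_1,\dots,V_r$ be the cliques that arise in this way. Since they are edge-disjoint, $r$ is bounded. Counting vertices gives $r\sqrt m=1+o(1)$. As $r$ is an integer, we have $r=m^{-1/2}$ for large $n$, and so $r\ge16$ by \eqref{eq:upper}. These cliques contain $(m+o(1))\binom n3$ triangles, so only $o(n^3)$ monochromatic triangles lie elsewhere.

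\medskip\noindent\emph{Step 2: there are sixteen cliques, all of the same color.}
Let $\ell(a)$ be the color of $V_a$. Choose $v_a\in V_a$ uniformly and independently for each $a\in[r]$. With probability $1-o(1)$, these vertices are distinct and span no monochromatic triangle, and by \eqref{eq:one} no edge $v_av_b$ has color $\ell(a)$. Lemma~\ref{lem:labels} now gives $r=16$, and hence $m=1/256$. It also shows that all $\ell(a)$ agree, say $\ell(a)=4$. Thus the sample induces a Ramsey coloring on $[16]$ with probability $1-o(1)$.

\medskip\noindent\emph{Step 3: the edges between the cliques follow one Ramsey coloring.}
Resample $v_1,\dots,v_{16}$ one at a time. With probability $1-o(1)$, all seventeen samples in this process induce Ramsey colorings, and these colorings are then equal by \eqref{eq:rigid}. The first and last samples are independent. Hence a single Ramsey coloring $C$ is induced with probability $1-o(1)$. This means that, for $a\ne b$, all but $o(n^2)$ edges between $V_a$ and $V_b$ have color $C(a,b)$. Reassigning $o(n)$ vertices turns $V_1,\dots,V_{16}$ into a balanced partition.
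\end{proof}

\subsection{Removing the remaining errors}

\begin{proposition}\label{prop:exact}
Consider a sequence of four-colorings whose orders tend to infinity. Suppose that each coloring minimizes $T$ among all four-colorings of its order and differs from a Ramsey blow-up in $o(n^2)$ edges. Then all but finitely many of them belong to $\Gex$.
\end{proposition}

\begin{proof}
After passing to a subsequence and renaming the colors, we may assume that the blow-ups all come from the same Ramsey coloring $C$ with loop color $4$. Let $V_1,\dots,V_{16}$ be the parts. Call an edge of $G$ between $V_a$ and $V_b$ \emph{wrong} if its color is not $C(a,b)$, where $a=b$ is allowed.

Deleting a vertex $v$ and duplicating another vertex $u$ cannot decrease $T$, so $t(v)\le t(u)+n$. Every vertex $v$ therefore satisfies $t(v)\le(1/256+o(1))\binom n2$. Let $x_{a,j}$ be the fraction of $V_a\setminus\{v\}$ joined to $v$ in color $j$. Only $o(n^2)$ edges are wrong, so
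\[
 t(v)=\big(Q(x)/256+o(1)\big)\tbinom n2
\]
uniformly in $v$. By Lemma~\ref{lem:attach} and compactness, there is an index $a(v)$ such that, for each $b$, all but $o(n)$ edges from $v$ to $V_b$ have color $C(a(v),b)$. This again holds uniformly in $v$.

Move every vertex $v$ to the part $V_{a(v)}$. All but $o(n)$ vertices were incident to only $o(n)$ wrong edges, and these vertices do not move. So the parts still have size $(1/16+o(1))n$, and now \emph{every} vertex is incident to only $o(n)$ wrong edges.

A wrong edge inside a part would lie in at least $(5/16-o(1))n$ monochromatic triangles, whereas in color $4$ it would lie in at most $(1/16+o(1))n$. By minimality there is no such edge, and so
\[
 T(G)\ \ge\ \sum_a\binom{|V_a|}3 .
\]
By convexity, the right-hand side is at least the number of monochromatic triangles in a Ramsey blow-up of order $n$, and it is strictly larger unless the partition is balanced. By minimality again, the partition is balanced and every monochromatic triangle lies inside a part.

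Finally, by Lemma~\ref{lem:conflict}(i), a wrong edge between two parts with a color in $[3]$ would lie in at least $(1/16-o(1))n$ monochromatic triangles. So all wrong edges have color $4$, and $G\in\Gex$.
\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

Theorem~\ref{thm:informal} summarizes Theorems~\ref{thm:bound} and~\ref{thm:equiv}, which we now prove.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We apply Proposition~\ref{prop:recursion} twice, with the following parameters, where $a>0$ is defined by $a^2=b^2-(\sigma-1)/2$.
\[
 \begin{array}{c|c|c|c|c}
  k&\sigma&b&a^2&d_0\\\hline
  2&4&1.9&2.11&1.35\\
  3&25.8&4.65&9.2225&2.9
 \end{array}
\]
Let $\psi(d)=3b^2d-d^3-(\sigma-1)\varphi(d)$. On $(0,1)$ we have $\psi'(d)\ge3b^2-3-(\sigma-1)>0$. For $d\ge1$ we have
\[
 \psi(d)=3a^2d-d^3+\frac{\sigma-1}{2d}
 \qquad\text{and}\qquad
 \psi'(d)=3a^2-3d^2-\frac{\sigma-1}{2d^2}.
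\]
The last expression is concave as a function of $d^2$, and in both rows it is positive at $d=1$ and at $d=d_0$. So $\psi$ is increasing on $[0,d_0]$. Since $3a^2d-d^3\le2a^3$, it follows that $\psi(d)\le2a^3+(\sigma-1)/(2d_0)$ for all $d\ge0$. Inequality \eqref{eq:recursion} becomes
\[
 \nu\ \le\ \frac{2kb^3+2a^3+(\sigma-1)/(2d_0)}{3b^2-\sigma}.
\]

For the first row, $\nu\le(27.436+6.13+1.112)/6.83<5.078$, so $\nu^2<25.8$. By \eqref{eq:inf} we get $m_3(3)\ge1/25.8$, and the second row is therefore admissible. For that row, $\nu\le(603.27+56.02+4.28)/39.0675<17$. Hence $m_4(3)\ge1/289$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
The second assertion is contained in Proposition~\ref{prop:approx}.

Assume \eqref{eq:D}. Then Proposition~\ref{prop:approx} applies to every minimizing sequence, and $m_4(3)=1/256$. Combining it with Proposition~\ref{prop:exact}, we obtain an $n_0$ such that all optimal colorings of order at least $n_0$ belong to $\Gex$.

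Now let $\varepsilon>0$. There are $N\ge3$ and $\delta_1>0$ such that every $G$ of order $n\ge N$ with $p(G)\le m_4(3;n)+\delta_1$ differs from a Ramsey blow-up in at most $\varepsilon\binom n2$ edges. Otherwise the counterexamples would form a minimizing sequence contradicting Proposition~\ref{prop:approx}. Choose $\delta>0$ smaller than both $\delta_1$ and $1/\binom N3$. This deals with all $n\ge N$. If $n_0\le n<N$, then $p(G)\le m_4(3;n)+\delta$ forces $G$ to be optimal, so $G\in\Gex$. This proves Theorem~\ref{thm:KPS}.

Conversely, assume Theorem~\ref{thm:KPS}. Then every member of a minimizing sequence differs in $o(n^2)$ edges from a member of $\Gex$. In a member of $\Gex$, the recolored edges between any two parts form a matching, so there are $O(n)$ of them. A Ramsey blow-up has no diamonds, and \eqref{eq:D} follows.
\end{proof}

\section{Discussion and Outlook}\label{sec:discussion}

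By hand we have shown that $1/17^2\le m_4(3)\le1/16^2$, and that all of Theorem~\ref{thm:KPS} follows once diamonds are known to be rare. A proof of \eqref{eq:D} without the certificate is the one step that is missing.

The counting argument of Section~\ref{sec:bound} is tight for the extremal colorings. If we use the true value $\sigma=25$ from~\cite{CKPSTY}, then \eqref{eq:vertex} holds with equality for the degrees $(1,5,5,5)$ of a Ramsey blow-up and $(e_i)=(1,0,0,0)$. However, that inequality alone cannot give $\nu\le16$. With the same $(e_i)$, it is also satisfied by the degrees $(3,4.5,4.5,4.5)$, whose sum is $16.5$.

Diamonds are the obstacle here as well. Lemma~\ref{lem:KK} is also tight when the edges of color $i$ inside $N_i(v)$ are exactly those meeting some subset, and the rest of $N_i(v)$ is colored optimally. In that case $v$, one vertex of the subset, and two vertices outside it form a diamond. To reach the sharp constant along these lines, one would have to show that such neighborhoods force additional monochromatic triangles. We have not found an argument that does this for all possible degrees.

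\begin{thebibliography}{99}\setlength\itemsep{0em}

\bibitem{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich, and M.~Szegedy. Efficient testing of large graphs. \emph{Combinatorica} 20 (2000), 451--476.

\bibitem{Bollobas} B.~Bollob\'as. On complete subgraphs of different orders. \emph{Math. Proc. Cambridge Philos. Soc.} 79 (1976), 19--24.

\bibitem{Conlon} D.~Conlon. On the Ramsey multiplicity of complete graphs. \emph{Combinatorica} 32 (2012), 171--186.

\bibitem{CKPSTY} J.~Cummings, D.~Kr\'al', F.~Pfender, K.~Sperfeld, A.~Treglown, and M.~Young. Monochromatic triangles in three-coloured graphs. \emph{J. Combin. Theory Ser. B} 103 (2013), 489--503.

\bibitem{Fox} J.~Fox. There exist graphs with super-exponential Ramsey multiplicity constant. \emph{J. Graph Theory} 57 (2008), 89--98.

\bibitem{FTZ} J.~Fox, J.~Tidor, and Y.~Zhao. Induced arithmetic removal: complexity 1 patterns over finite fields. arXiv:1911.03427.

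\bibitem{Giraud} G.~Giraud. Sur les proportions respectives de triangles uni, bi ou tricolores dans un tricoloriage des ar\^etes du $n$-emble. \emph{Discrete Math.} 16 (1976). The bound is quoted here from~\cite{CKPSTY}.

\bibitem{Goodman59} A.~W. Goodman. On sets of acquaintances and strangers at any party. \emph{Amer. Math. Monthly} 66 (1959), 778--783.

\bibitem{Goodman85} A.~W. Goodman. Triangles in a complete chromatic graph with three colors. \emph{Discrete Math.} 57 (1985), 225--235.

\bibitem{GG} R.~E. Greenwood and A.~M. Gleason. Combinatorial relations and chromatic graphs. \emph{Canad. J. Math.} 7 (1955), 1--7.

\bibitem{KS} J.~G. Kalbfleisch and R.~G. Stanton. On the maximal triangle-free edge-chromatic graphs in three colors. \emph{J. Combin. Theory} 5 (1968), 9--20.

\bibitem{KPS} A.~Kiem, S.~Pokutta, and C.~Spiegel. The four-color Ramsey multiplicity of triangles. arXiv:2312.08049.

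\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Razborov} A.~A. Razborov. Flag algebras. \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
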